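# A short proof of Robinson splitting over superlow degrees in $\mathsf I\Sigma_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Peng and Sun proved that Robinson's splitting theorem over a superlow c.e. degree holds in every model of $\mathsf P^-+\mathsf I\Sigma_1$. We give a short, self-contained proof. It rests on one observation: if the restraint on one half of a splitting grows without bound, then that half is computable. The construction has no local functionals, initializations or reassignments of priorities, and the verification counts no mind changes.

## 1. Introduction

Sacks [7] proved that every nonzero c.e. degree is the join of two incomparable c.e. degrees. Robinson [6] showed that this can be done above any smaller low c.e. degree. Mytilinaios [5] proved Sacks's theorem in $\mathsf I\Sigma_1$, using Shore's blocking method [8]. Liu, Peng and Sun [3] proved Robinson's theorem in $\mathsf B\Sigma_2$, and obtained the following in $\mathsf I\Sigma_1$. Theirs is the only earlier proof of it that we know.

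**Main Theorem** ([3, Theorem 1.3]). *The following holds in every model of $\mathsf P^-+\mathsf I\Sigma_1$. Let $\mathbf b\ne\mathbf 0$, $\mathbf c$ and $\mathbf d$ be c.e. degrees, with $\mathbf c$ superlow and $\mathbf d\nleq\mathbf c$. Then there are incomparable c.e. degrees $\mathbf a_0,\mathbf a_1$ such that $\mathbf b=\mathbf a_0\vee\mathbf a_1$ and $\mathbf d\nleq\mathbf a_i\vee\mathbf c$ for $i<2$.*

The hypothesis $\mathbf b\neq\mathbf 0$ is implicit in [3]. For $\mathbf b=\mathbf 0$, incomparability is impossible and the other conclusions are trivial.

**What is new.** Let $B,C,D$ be c.e. sets of these degrees. We separate the proof into two independent parts.

- Theorem 2 says that a property of a certain form, if it holds of $A\oplus C$ for every *computable* $A$, can be made to hold when $A$ is either half of a splitting of $B$. Its three-step construction does not mention $D$ and needs only that $C$ is low.
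- Lemma 3 says that being hyperregular and not computing $D$ is a property of this form. Its proof involves no construction.

This removes most of the machinery of [3].

| In [3] | Here |
|---|---|
| Requirements, subrequirements and local functionals | Unbounded action makes one half computable |
| Dynamic priority assignments and initialization | One co-c.e. set of markers |
| A guessing set for each index, input and initialization | One c.e. set of requests |
| The block lemma [3, Lemma 4.4], which bounds the actions of many strategies using an $\omega$-c.e. approximation | Lemma 3, about one fixed oracle |

Superlowness is used only to see that $C$ is low and hyperregular. So the proof works for every low hyperregular c.e. set $C$, and it also gives the $\mathsf B\Sigma_2$ theorem of [3].

**Credit.** Sending each number to the unprotected side is Sacks's idea. Lemma 1 is a form of Robinson's guessing trick. The markers, and the simultaneous treatment of all $e<t$ in Lemma 3, descend from the blocking method [5, 8]. Lemma 4 was observed in [3], and we give a direct proof of it.

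## 2. Conventions

Fix $M\models\mathsf P^-+\mathsf I\Sigma_1$. Numbers, indices, stages and strings belong to $M$. *Finite* means coded in $M$, and *c.e.* means $\Sigma_1$-definable with parameters. We use the textbook facts that $\mathsf I\Sigma_1$ proves $\Sigma_1$ collection ($\mathsf B\Sigma_1$) and supports elementary computability theory, including the recursion theorem. See [1, 2] for background.

Each c.e. set $Y$ has an increasing computable enumeration by finite sets $Y_s$, with $Y_0=\varnothing$, and

$$\text{for every } n,\quad Y_s{\upharpoonright}n=Y{\upharpoonright}n\ \text{ for all large } s. \tag{$*$}$$

Indeed, $\Sigma_1$ induction gives a largest $m\le n$ such that $|Y_s\cap[0,n)|\ge m$ for some $s$. In particular, bounded c.e. sets are finite.

All our oracles are c.e., so their initial segments are strings. For a string $\rho$, the computation $\Phi_e^\rho(x)$ is run for $|\rho|$ steps. We write $\Phi^X_e(x)=y$ if $\Phi_e^{X\upharpoonright r}(x)=y$ for some $r$. If $r>|\rho|$, then $\rho{\upharpoonright}r$ means $\rho$.

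There are two notions of reducibility over $M$ (see [4]). Write $Y\le_pX$ if $Y=\Phi_e^X$ for some $e$. For c.e. $Y$, write $Y\le_TX$ if the function $n\mapsto Y{\upharpoonright}n$ is $X$-computable. The second notion is transitive, defines the degrees, and implies the first. We prove reducibilities for $\le_T$ and nonreducibilities for $\le_p$, so the Main Theorem holds on either reading.

A c.e. set $C$ is *low* if $C'\le_p\varnothing'$. Then the complement of $C'$ is $\Sigma_2$, so **every $C$-c.e. relation is $\Pi_2$**. The set $C$ is *superlow* if $C'\le_{wtt}\varnothing'$, that is, if some such reduction has a computable bound on its queries.

A c.e. set $X$ is *hyperregular* if for every $t$ there is an $r$ such that every convergent computation $\Phi_e^X(x)$ with $e,x<t$ already converges from $X{\upharpoonright}r$. Equivalently, partial $X$-computable functions are bounded on bounded sets. For such $X$, two facts follow at once:

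- in a bounded family of $X$-computable searches, the successful ones form a finite set and their results are bounded;
- $Y\le_pX$ implies $Y\le_TX$.

Computable sets are hyperregular by $(*)$.

## 3. The splitting construction

In this section $C$ is a low c.e. set. Call a triple $(t,s,k)$ *true* if $C_s{\upharpoonright}k=C{\upharpoonright}k$. Let $W_j$ be the $j$th c.e. set of triples.

**Lemma 1.** *There is an algorithm, uniform in $j$, which halts on every triple in $W_j$ and accepts or rejects it, such that:*

1. *every true triple in $W_j$ is accepted;*
2. *for each $t$, if the true triples $(t,s,k)\in W_j$ have bounded $s$, then so do the accepted ones.*

*Proof.* The relation "$W_j$ contains a true triple $(t,s,k)$ with $s\ge m$" is $C$-c.e. So it can be written as $\forall y\,\exists z\,\theta(j,t,m,y,z)$ with $\theta$ bounded. Given $(t,s,k)$, search for the least $u\ge s$ such that

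$$C_u{\upharpoonright}k\ne C_s{\upharpoonright}k\qquad\text{or}\qquad \forall m,y\le s\ \exists z<u\ \theta(j,t,m,y,z).$$

Accept if the second alternative holds at $u$, and reject otherwise.

For a triple that is not true, the first alternative eventually holds. For a true triple in $W_j$ the first never holds, and the second eventually holds by $\mathsf B\Sigma_1$. This proves halting and (1).

For (2), choose $m$ for which the relation fails, and then $y$ with $\forall z\,\neg\theta(j,t,m,y,z)$. No triple $(t,s,k)$ with $s\ge\max(m,y)$ is accepted. ∎

A *test* is a uniformly c.e. family $U=(U_{t,r})$ of sets of binary strings such that $U_{t,r}\subseteq U_{t',r'}$ whenever $t\le t'$ and $r\ge r'$. Write $X\in[U_{t,r}]$ if some initial segment of $X$ lies in $U_{t,r}$. Say that $X$ *passes* $U$ if

$$\forall t\ \exists r\quad X\notin[U_{t,r}].$$

**Theorem 2.** *Let $C$ be a low c.e. set. Let $U$ be a test such that $A\oplus C$ passes $U$ for every computable $A$. Then every c.e. set $B$ is the disjoint union of c.e. sets $A_0,A_1$ such that $A_0\oplus C$ and $A_1\oplus C$ both pass $U$.*

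*Proof.* Initially $A_0$ and $A_1$ are empty and every number is a *marker*. Markers may be deleted, and are never restored. At any moment, $t^+$ denotes the next marker after $t$. The marker $t$ *guards* $A_i$, where $i$ is the parity of the number of markers below $t$.

**Stage $s$.**

1. For each marker $t\le s$, guarding $A_i$ say, and each $k\le s$, issue the *request* $(t,s,k)$ if $(A_{i,s}\oplus C_s){\upharpoonright}k$ is enumerated into $U_{t,t^+}$ within $s$ steps.
2. Run the algorithm of Lemma 1 on these requests. Say that $t$ *acts* if some request $(t,s,k)$ is accepted. For each $t$ that acts, delete all markers in $(t,s]$.
3. For each $b\in B_{s+1}\setminus B_s$, find the largest marker $t\le b$, and put $b$ into the set that $t$ does not guard.

Step 2 needs an index $j$. Whichever $j$ is used, the requests issued form a c.e. set, uniformly in $j$, even if some stage never ends. By the recursion theorem, choose $j$ so that this set is $W_j$. Then every call in step 2 halts. By $\mathsf B\Sigma_1$ and $\Sigma_1$ induction, every stage is completed. The marker $0$ is never deleted, so step 3 is well defined and $B=A_0\sqcup A_1$.

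Call a marker *permanent* if it is never deleted. The deleted markers form a c.e. set, so by $(*)$ the markers below any bound eventually stop changing. In particular, each permanent marker eventually guards a fixed set.

**Claim 1.** *A permanent marker $t$ acts at only boundedly many stages.*

Suppose not. Choose a stage $s_0$ from which on the markers below $t$ do not change and no number below $t$ enters $B$. Let $A_i$ be the set that $t$ guards from then on.

Suppose $t$ acts at a stage $s\ge s_0$. From step 3 of that stage onward, $t$ is the largest marker $\le b$ for every $b\in[t,s]$, so no such $b$ enters $A_i$. Thus

$$A_i{\upharpoonright}s=A_{i,s}{\upharpoonright}s\quad\text{whenever $t$ acts at a stage } s\ge s_0. \tag{$\dagger$}$$

These stages are unbounded, so **$A_i$ is computable**. By hypothesis, there is an $r$ with $A_i\oplus C\notin[U_{t,r}]$.

Once $t$ has acted at a stage $\ge\max(r,s_0)$, we have $t^+>r$ forever. Suppose a true request $(t,s,k)$ is issued after that. It is accepted, so $t$ acts at $s$. By $(\dagger)$ and the truth of the request,

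$$(A_i\oplus C){\upharpoonright}k=(A_{i,s}\oplus C_s){\upharpoonright}k\in U_{t,t^+}\subseteq U_{t,r},$$

contrary to the choice of $r$. So $t$ issues true requests at only boundedly many stages. By Lemma 1(2), it acts at only boundedly many stages, a contradiction.

**Claim 2.** *If $t$ is permanent, then $t^+$ is eventually constant. Each $A_i$ is eventually guarded by arbitrarily large permanent markers.*

No marker below $t$ acts at a stage $\ge t$, since this would delete $t$. By Claim 1, from some stage on no marker $\le t$ acts. The marker $t^+$ of that stage is then permanent.

Given $n$, the permanent markers $\le n$ form a nonempty finite set, by $(*)$. Its largest element has a permanent successor, which exceeds $n$ and has a permanent successor in turn. These two successors eventually guard opposite sets.

**Claim 3.** *Each $A_i\oplus C$ passes $U$.*

Let $t$ be a permanent marker that eventually guards $A_i$, and let $r$ be the final value of $t^+$. Suppose $(A_i\oplus C){\upharpoonright}k\in U_{t,r}$ for some $k$. By $(*)$, the triple $(t,s,k)$ is a true request for all large $s$. So $t$ acts at all large stages, contrary to Claim 1. Hence $A_i\oplus C\notin[U_{t,r}]$. Such $t$ are unbounded by Claim 2, and $U_{t,r}$ grows with $t$. This proves the claim and the theorem. ∎

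## 4. Proof of the Main Theorem

**Lemma 3.** *For each c.e. set $D$ there is a test $U^D$ such that a c.e. set $X$ passes $U^D$ if and only if $X$ is hyperregular and $D\nleq_pX$.*

*Proof.* Put $\rho$ into $U^D_{t,r}$ if there is an $e<t$ for which one of the following holds:

- (a) for some $x<t$, $\Phi_e^\rho(x)$ converges but $\Phi_e^{\rho\upharpoonright r}(x)$ does not;
- (b) for some $s\ge r$, we have $\Phi_e^\rho(x)=D_s(x)$ for all $x<r$.

These sets are uniformly c.e., grow with $t$ and shrink with $r$, so they form a test.

Suppose $X$ passes. By clause (a), $X$ is hyperregular. Suppose $D=\Phi_e^X$, and fix any $r$. By hyperregularity, one initial segment of $X$ computes $D(x)$ for all $x<r$. By $(*)$ it satisfies (b). So $X\in[U^D_{e+1,r}]$ for every $r$, a contradiction.

Conversely, suppose $X$ is hyperregular and $D\nleq_pX$. Fix $t$, and let

$$E=\{e<t:\ \Phi_e^X(x)=0\text{ for some }x\in D\}.$$

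By hyperregularity, $E$ is finite, and its members have witnesses $x$ below a common bound. The set

$$V=\{x:\ \Phi_e^X(x)=0\text{ for some }e<t\text{ with }e\notin E\}$$

is $X$-c.e. and disjoint from $D$. It is not the complement of $D$, since otherwise running the two enumerations would give $D\le_pX$. Pick $y\notin D\cup V$. No $\Phi^X_e$ with $e<t$ and $e\notin E$ computes $D(y)=0$.

There is therefore a single $n$ such that every $\Phi_e^X$ with $e<t$ diverges or disagrees with $D$ somewhere below $n$. Take $r\ge n$ so large that $D_r{\upharpoonright}n=D{\upharpoonright}n$ and $r$ witnesses hyperregularity for $t$. Then no initial segment of $X$ satisfies (a) or (b). ∎

**Lemma 4.** *Every superlow c.e. set $C$ is hyperregular.*

*Proof.* First, every bounded $C$-c.e. set $V$ is finite. Indeed, $V\le_{wtt}\varnothing'$, and on a bounded set of inputs the reduction consults only one string $\varnothing'{\upharpoonright}u$. With that string as a parameter, $V$ is a bounded c.e. set.

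Now fix $t$. The pairs $(e,x)$ with $e,x<t$ and $\Phi_e^C(x){\downarrow}$ thus form a finite list, of length $n$ say. Consider the set of $m\le n$ such that the first $m$ computations on the list all converge from one initial segment of $C$. This set is bounded and $C$-c.e., hence finite, so induction applies to it. It contains $0$, and it contains $m+1$ whenever it contains $m<n$. So it contains $n$. ∎

*Proof of the Main Theorem.* Take c.e. sets $B,C,D$ of the given degrees, with $C$ superlow. Then $C$ is low, and it is hyperregular by Lemma 4. Hence $D\nleq_TC$ gives $D\nleq_pC$.

Let $U_{t,r}$ consist of the strings in $U^D_{t,r}$, together with the strings whose bits in even positions form a string in $U^B_{t,r}$. This is a test, and

$$A\oplus C\text{ passes }U\iff A\oplus C\text{ passes }U^D\ \text{ and }\ A\text{ passes }U^B.$$

Let $A$ be computable. Then $(A\oplus C){\upharpoonright}r$ is uniformly computable from $C{\upharpoonright}r$, so $A\oplus C$ is hyperregular and $D\nleq_pA\oplus C$. Also $A$ is hyperregular, and $B\nleq_pA$ because $B$ is not computable. By Lemma 3, $A\oplus C$ passes $U$.

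Theorem 2 and Lemma 3 now give a c.e. splitting $B=A_0\sqcup A_1$ with

$$D\nleq_pA_i\oplus C\quad\text{and}\quad B\nleq_pA_i\qquad(i<2).$$

If $A_{1-i}\le_pA_i$, then $B=A_0\cup A_1\le_pA_i$. So the halves are incomparable.

Finally, $B\equiv_TA_0\oplus A_1$. Clearly $A_0{\upharpoonright}n$ and $A_1{\upharpoonright}n$ determine $B{\upharpoonright}n$. Conversely, given $B{\upharpoonright}n$, enumerate $A_0$ and $A_1$ until every element of $B$ below $n$ has appeared. This happens by $(*)$, and it yields $A_0{\upharpoonright}n$ and $A_1{\upharpoonright}n$. Let $\mathbf a_i$ be the degree of $A_i$. ∎

## 5. Consequences

**Splitting above $\mathbf c$** ([3, Corollary 1.4]). If $\mathbf c<\mathbf b$, take $\mathbf d=\mathbf b$. The degrees $\mathbf a_0\vee\mathbf c$ and $\mathbf a_1\vee\mathbf c$ lie strictly below $\mathbf b$ and join to $\mathbf b$. So they are incomparable, and hence both lie strictly above $\mathbf c$.

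**Low sets.** The proof used only that $C$ is low and hyperregular. Suppose that $M\models\mathsf B\Sigma_2$ and $C$ is low. Every $C$-c.e. set is then $\Delta_2$, and under $\mathsf B\Sigma_2$ bounded $\Delta_2$ sets are finite [1, 2]. The second paragraph of the proof of Lemma 4 shows that $C$ is hyperregular. So the same argument proves Robinson's theorem for all low c.e. degrees in $\mathsf B\Sigma_2$ ([3, Theorem 5.1]).

We do not settle whether $\mathsf I\Sigma_1$ alone suffices for every low $C$ ([3, Question 5.2]). Our proof shows that in any counterexample $C$ must fail to be hyperregular.

## References

1. C. T. Chong, W. Li and Y. Yang, Nonstandard models in recursion theory and reverse mathematics, *Bull. Symbolic Logic* 20 (2014), 170–200.
2. P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.
3. Y. Liu, C. Peng and M. Sun, The Robinson splitting theorem and $\Sigma_1$ induction, *J. Symbolic Logic* (2026); arXiv:2603.03994. Numbering follows the arXiv version.
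4. Y. Liu, C. Peng and M. Sun, Relative computability and definability for nonregular oracles, arXiv:2611.22871 (2026).
5. M. Mytilinaios, Finite injury and $\Sigma_1$-induction, *J. Symbolic Logic* 54 (1989), 38–49.
6. R. W. Robinson, Interpolation and embedding in the recursively enumerable degrees, *Ann. of Math.* 93 (1971), 285–314.
7. G. E. Sacks, On the degrees less than $\mathbf 0'$, *Ann. of Math.* 77 (1963), 211–231.
8. R. A. Shore, Splitting an $\alpha$-recursively enumerable set, *Trans. Amer. Math. Soc.* 204 (1975), 65–77.
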